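\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newcommand{\td}{\mathrm{d}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On the uniqueness of supersymmetric AdS$_4$ black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth supersymmetric black holes with a spherical horizon in four-dimensional minimal gauged supergravity. It is known that such a horizon is determined by its area. We prove that, unless the area belongs to a countable set defined by a Sturm-Liouville problem, the whole exterior is that of the supersymmetric Kerr-Newman-AdS black hole. We do not assume axisymmetry, analyticity, connectedness of the horizon, or any particular conformal boundary.
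\end{abstract}

\maketitle

\section{Introduction}

The black hole uniqueness problem asks for all stationary solutions $(\mathcal M,g,F)$ of the Einstein-Maxwell equations that are regular on and outside a horizon. For asymptotically flat spacetimes there is a well developed theory, which in vacuum has recently been extended to several horizons \cite{HKWX} and to metrics that are merely smooth \cite{HLLZ}. Its main tools, the harmonic map formulation and the associated hidden symmetries, are lost when the cosmological constant is negative. In particular, to our knowledge no member of the rotating Kerr-Newman-AdS family has been shown to be the only black hole with its parameters.

The natural first case is that of supersymmetric black holes. Einstein-Maxwell theory with cosmological constant $-3$ is the bosonic sector of minimal gauged supergravity, and a solution is supersymmetric if it carries a Killing spinor of that theory. The Dirac current $V$ of this spinor is a causal Killing field which preserves $F$. Kosteleck\'y and Perry found a one-parameter family of supersymmetric Kerr-Newman-AdS black holes, all of which rotate \cite{KP,CK1}, and it has since been an open problem whether there are others with a spherical horizon. In the ungauged theory, the analogous problem is governed by the Laplace equation and leads to the Majumdar-Papapetrou multi-black holes \cite{CRT}. In the gauged theory one instead faces a coupled nonlinear system \cite{CK2}, whose general solution is unknown.

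The horizon itself is understood. Kunduri and Lucietti determined the supersymmetric near-horizon geometries assuming axisymmetry \cite{KuL}, and Colling, Katona and Lucietti removed this assumption \cite{CKL}. As a result, a supersymmetric spherical horizon is that of the known black hole of the same area. In this paper we pass from the horizon to the spacetime. We prove the following.

\begin{theorem}\label{thm:main}
There is a countable set $\mathcal E\subset(0,\infty)$, given in Definition \ref{def:E}, with the following property. Let $(\mathcal M,g,F)$ be a smooth supersymmetric solution of minimal gauged supergravity. Suppose that $V$ has a Killing horizon $\cH\cong\mathbb R\times S^2$ whose cross-sections have area $\mathrm A\notin\mathcal E$. Then:
\begin{enumerate}
\item A neighbourhood of $\cH$ is locally isometric to the supersymmetric Kerr-Newman-AdS black hole of area $\mathrm A$, or to its near-horizon geometry.
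\item If $\cH$ is a boundary component of a black hole exterior, then it is the only one, and the exterior is isometric to that of the supersymmetric Kerr-Newman-AdS black hole of area $\mathrm A$.
\end{enumerate}
The isometries preserve $F$ up to a constant duality rotation.
\end{theorem}

The only asymptotic condition in part (2) is that the invariants of $F$ tend to zero (see Definition \ref{def:ext}). Thus, for these areas, there are no smooth supersymmetric multi-black holes and no smooth supersymmetric black holes with a deformed conformal boundary. We stress two limitations. We do not decide the problem for $\mathrm A\in\mathcal E$, and this set is dense. Also, smooth means $C^\infty$ across $\cH$, and we say nothing about horizons of finite differentiability.

The proof rests on four Newman-Penrose equations which are linear and homogeneous in quantities that vanish for the known solution, and which hold exactly on any solution. We show that at a supersymmetric horizon this system becomes triangular, with both diagonal blocks given by the same symmetric Dirac operator on $S^2$. A smooth solution can only start at an integer eigenvalue of this operator. Rotation excludes all non-axisymmetric modes, while the positive axisymmetric eigenvalues decrease strictly with the area and so are integers only countably often. The symmetry of the operator also gives unique continuation from the horizon, which takes the place of analyticity.

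Several of these ideas have precedents. Transverse deformations of extremal horizons were studied at first order by Li and Lucietti \cite{LL}. Katona and Lucietti \cite{KaL} went to all orders for analytic spacetimes with static horizons, and Katona's theorem for cold charged de Sitter black holes \cite{Ka} holds, like ours, for generic horizon size. Zhou has recently treated smooth vacuum metrics, including a branch of extremal Kerr-de Sitter horizons \cite{Zhou}. That scaling exponents at extremal AdS horizons are typically not integers was emphasised by Horowitz, Kolanowski and Santos \cite{HKS}. Unique continuation for a tensor that characterises the known solution is the strategy of Ionescu and Klainerman \cite{IK}, see also \cite{Wong}. Our system, linearised about Kerr-Newman, was separated by Hintz \cite{Hintz}, and Zhao included a cosmological constant of either sign \cite{Zhao}; we give a direct reduction in the supersymmetric case, since we need its triangular and symmetric form. Finally, the uniqueness theorems for supersymmetric AdS$_5$ black holes in \cite{LO,Ov} also start from the horizon, but assume additional symmetry.

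In Section \ref{sec:local} we set up the equations and describe the geometry near a supersymmetric horizon. In Section \ref{sec:exp} we decouple the limiting system and determine its scaling exponents. In Section \ref{sec:global} we continue away from the horizon and prove Theorem \ref{thm:main}.

\section{Local structure near a supersymmetric horizon}\label{sec:local}

\subsection{Preliminaries}
We take $\mathcal M$ to be oriented, with signature $(+,-,-,-)$, and use the Newman-Penrose formalism \cite{NP}. The null tetrad is $(\ell,n,m,\bar m)$, the associated derivatives are $(D,\Delta,\delta,\bar\delta)$, and $\Phi_{ij}=2\phi_i\bar\phi_j$. Where $F$ is non-null we always use a \emph{principal tetrad}, that is, one with $\phi_0=\phi_2=0$. The Maxwell equations are then
\begin{equation}\label{eq:Maxwell}
D\phi_1=2\rho\phi_1,\qquad \delta\phi_1=2\tau\phi_1,\qquad \Delta\phi_1=-2\mu\phi_1,\qquad \bar\delta\phi_1=-2\pi\phi_1 .
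\end{equation}
The next equations are familiar in linearised form \cite[Chapter 11]{Ch}.

\begin{lemma}\label{lem:NP}
Any Einstein-Maxwell solution, with any cosmological constant, satisfies in a principal tetrad
\begin{equation}\label{eq:NP}
\begin{aligned}
(D-\rho-\bar\rho-3\varepsilon+\bar\varepsilon)\sigma-(\delta-\tau+\bar\pi-\bar\alpha-3\beta)\kappa&=\Psi_0,\\
(\bar\delta-3\alpha+\bar\beta-\bar\tau-2\pi)\sigma-(\Delta-3\gamma-\bar\gamma-2\mu+\bar\mu)\kappa&=2\Psi_1,\\
(\bar\delta-4\alpha+\pi)\Psi_0-(D-2\varepsilon-4\rho)\Psi_1&=(3\Psi_2-2\Phi_{11})\kappa,\\
(\Delta-4\gamma+\mu)\Psi_0-(\delta-4\tau-2\beta)\Psi_1&=(3\Psi_2+2\Phi_{11})\sigma .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The first is a Ricci identity, and the last two are Bianchi identities in which $\Phi_{11}$ is the only nonzero $\Phi_{ij}$. For the second, apply $[\delta,D]$ to $\frac12\log\phi_1$ to obtain
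\[
\delta\rho-D\tau=(\bar\alpha+\beta-\bar\pi)\rho-(\bar\rho+\varepsilon-\bar\varepsilon)\tau-\kappa\mu+\sigma\pi ,
\]
and eliminate the left-hand side with the Ricci identities for $\delta\rho-\bar\delta\sigma$ and $D\tau-\Delta\kappa$.
\end{proof}

Exchanging the two principal null directions gives a second such system, for $(\nu,\lambda,\Psi_4,\Psi_3)$.

\subsection{Supersymmetric horizons}
For a parameter $0<a<1$ we set
\begin{equation}
r_0=\sqrt a,\qquad b=1+a,\qquad c=b^2+4a,\qquad q=br_0,\qquad M=b^2r_0,
\end{equation}
and define functions of $p\in[-a,a]$ by
\begin{equation}
\Gamma=a+p^2,\qquad P_\pm=\Gamma\pm bp,\qquad P=P_+P_-=(a^2-p^2)(1-p^2).
\end{equation}

\begin{example}[Supersymmetric Kerr-Newman-AdS \cite{KP,CK1}]\label{ex:KN}
Let $\zeta=r+ip$ and $Q=(r-r_0)^2\left((r+r_0)^2+b^2\right)$. The metric is
\[
g=\frac{Q}{|\zeta|^2}\Big(\Gamma\td t-\frac{a^2-p^2}{ab}\td\psi\Big)^2-\frac{P}{|\zeta|^2}\Big((r^2-a)\td t+\frac{r^2+a^2}{ab}\td\psi\Big)^2-|\zeta|^2\Big(\frac{\td r^2}{Q}+\frac{\td p^2}{P}\Big),
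\]
where $\psi$ has period $2\pi/(1-a)$ and $V=\partial_t$. The exterior is $r>r_0$, and the solution extends analytically through a horizon at $r=r_0$ of area $4\pi a/(1-a)$. It has $\kappa=\sigma=\nu=\lambda=0$ and
\begin{equation}\label{eq:KNcurv}
\phi_1=\frac{q}{2\zeta^2},\qquad \Psi_2=-\frac{M}{\zeta^3}+\frac{q^2}{\zeta^3\bar\zeta}.
\end{equation}
We will also need the relations
\begin{equation}\label{eq:KNid}
\begin{gathered}
g(\nabla r,\nabla r)=-\frac{Q}{|\zeta|^2},\qquad g(\nabla p,\nabla p)=-\frac{P}{|\zeta|^2},\\
g(V,V)=\frac{b^2(r-r_0)^2\left(\Gamma^2+p^2(r+r_0)^2\right)}{|\zeta|^2}.
\end{gathered}
\end{equation}
\end{example}

\begin{example}[Near-horizon geometry]\label{ex:NH}
The near-horizon limit of Example \ref{ex:KN} is
\begin{equation}\label{eq:NH}
g_0=\Gamma\Big(cx^2\td v^2-2\td v\,\td x-\frac{\td p^2}{P}\Big)-\frac P\Gamma(\td\chi+2r_0x\,\td v)^2 ,
\end{equation}
where $\chi$ has period $2\pi/(1-a)$ and $V=\partial_v$. The coordinates $(p,\chi)$ parameterise a sphere $S$ with poles at $p=\pm a$. Again $\kappa=\sigma=\nu=\lambda=0$, and \eqref{eq:KNcurv} holds with $\zeta=r_0+ip$. Moreover,
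\begin{equation}\label{eq:VNH}
g_0(V,V)=b^2x^2(\Gamma^2+4ap^2)/\Gamma .
\end{equation}
\end{example}

By a Killing horizon $\cH\cong\mathbb R\times S$ we mean a null hypersurface with normal $V$, such that $V$ generates the translations of $\mathbb R$ and is complete on a neighbourhood of $\cH$.

\begin{proposition}[\cite{KuL,CKL}]\label{prop:NH}
Let $\cH\cong\mathbb R\times S^2$ be a Killing horizon of the Dirac current of a supersymmetric solution. Then $\cH$ is degenerate and, up to a duality rotation, its near-horizon geometry is that of Example \ref{ex:NH} for some $a\in(0,1)$.
\end{proposition}

Indeed, $g(V,V)\geq0$ attains its minimum on $\cH$, so the surface gravity vanishes. The rescaled Killing spinors are controlled by their Dirac current and so have a nonzero limit, which makes the near-horizon geometry supersymmetric. By \cite{CKL} it is static or axisymmetric, and by \cite{KuL} the only such supersymmetric solution with spherical cross-sections is Example \ref{ex:NH}.

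\subsection{The limiting tetrad}\label{sec:tetrad}
Introduce Gaussian null coordinates about $\cH$ and let $x$ be the affine parameter divided by $\Gamma$. Then $V=\partial_v$ and
\begin{equation}\label{eq:GNC}
g=x^2\mathsf f\,\td v^2-2\Gamma\,\td v\,\td x+2x\,\mathsf h_A\td y^A\td v-\mathsf g_{AB}\td y^A\td y^B ,
\end{equation}
where $y^A$ are coordinates on $S$ and the coefficients are smooth in $(x,y)$ and agree with those of \eqref{eq:NH} at $x=0$. We call a $V$-invariant tensor on $x\neq0$ \emph{regular} if its components in the frame $(x^{-1}\partial_v,x\partial_x,\partial_{y^A})$ extend smoothly to $x=0$, and we call their values there its \emph{limit}. The metric and its inverse are regular. So is $F$, because $\mathrm{Ric}(V,V)=0$ on $\cH$ forces $F_{vA}=O(x)$. The frame has constant structure functions, so the connection coefficients and the curvature are regular as well. All these limits are the corresponding quantities of the near-horizon geometry.

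In the limit $F$ is non-null and $V/x$ is timelike. Hence, for small $|x|$, there is a regular principal tetrad in which
\begin{equation}\label{eq:V}
V=x\left(w_0(\ell+n)+wm+\bar w\bar m\right),\qquad w_0>|w| .
\end{equation}
The vector $m$ is defined only locally and up to a phase. Thus $\kappa,\Psi_1$ and $\sigma,\Psi_0$ are smooth sections of line bundles of spin weight $1$ and $2$ over $(-x_0,x_0)\times S$. They vanish at $x=0$.

From here until the end of Section \ref{sec:exp} we write $\zeta=r_0+ip$, so that $\Gamma=\zeta\bar\zeta$, and a prime denotes $\partial_p$. Set
\[
\Omega=(2\Gamma)^{-1/2},\qquad \omega=-i\partial_\chi,\qquad \sN=x\partial_x-2ir_0\omega/c .
\]
Away from the poles the limiting tetrad is
\begin{equation}\label{eq:tetrad}
\ell=\Omega\Big(\frac{2(\partial_v-2r_0x\partial_\chi)}{\sqrt c\,x}+\sqrt c\,x\partial_x\Big),\quad n=-\Omega\sqrt c\,x\partial_x,\quad m=\Omega\sqrt P\Big(\partial_p+\frac{i\Gamma}{P}\partial_\chi\Big).
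\end{equation}
On $V$-invariant functions, $D=\Omega\sqrt c\,(\sN-2ir_0\omega/c)$ and $\Delta=-\Omega\sqrt c\,(\sN+2ir_0\omega/c)$. The commutators of \eqref{eq:tetrad} give $\rho=\mu=0$ and
\begin{equation}\label{eq:spin}
\varepsilon=\gamma=\tfrac12\Omega\sqrt c,\qquad \pi=-\tau=\frac{i\Omega\sqrt P}{\zeta},\qquad \beta=-\alpha=\Omega\sqrt P\Big(\frac{P'}{4P}-\frac{i}{2\zeta}\Big).
\end{equation}
The other limits we need are
\begin{equation}\label{eq:limits}
\Psi_2=\frac{ib^2r_0p}{\zeta^3\bar\zeta},\qquad\Phi_{11}=\frac{ab^2}{2\Gamma^2},\qquad w_0=\Omega\sqrt c\,\Gamma,\qquad w=-2ir_0\Omega\sqrt P .
\end{equation}

\begin{remark}\label{rem:prime}
The replacement $(\ell,n,m,V)\to(-n,-\ell,\bar m,-V)$ leaves \eqref{eq:spin} and \eqref{eq:limits} unchanged. Its only effect on $D,\Delta,\delta$ is $\omega\to-\omega$ at fixed $\sN$. Therefore the analysis of \eqref{eq:NP} below applies equally to the system for $(\nu,\lambda,\Psi_4,\Psi_3)$.
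\end{remark}

\section{Scaling exponents}\label{sec:exp}

\subsection{Decoupling at the horizon}
Replace the coefficients in \eqref{eq:NP} by their limits and write
\[
\kappa=\zeta\Gamma^{-1/2}k,\qquad \sigma=\zeta\Gamma^{-1/2}s,\qquad \Psi_j=\psi_j/(\sqrt2\,\zeta^2)\quad (j=0,1).
\]
The result is
\begin{equation}\label{eq:model}
\begin{aligned}
\sqrt P\,(k'-Jk)&=A_-s-\bar\zeta\zeta^{-2}\psi_0, &\qquad \sqrt P\,(\psi_0'+\tilde J\psi_0)&=A_-\psi_1+U_-k,\\
\sqrt P\,(s'+\tilde Js)&=-A_+k+2\bar\zeta\zeta^{-2}\psi_1, & \sqrt P\,(\psi_1'-J\psi_1)&=-A_+\psi_0-U_+s,
\end{aligned}
\end{equation}
where
\begin{gather*}
J=\frac{\Gamma\omega}{P}+\frac{P'}{2P}-\frac{3i}{\zeta},\qquad \tilde J=J+\frac{P'}{2P},\qquad U_\pm=bH\Big(\frac{3ip}{\zeta}\pm\frac{r_0}{\bar\zeta}\Big),\qquad H=\frac{2br_0\zeta}{\bar\zeta},\\
A_-=\sqrt c\,(\sN-1)-\frac{2ir_0\omega}{\sqrt c},\qquad A_+=\sqrt c\,(\sN+2)+\frac{2ir_0\omega}{\sqrt c}.
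\end{gather*}
The operators $\sN$ and $\omega$ commute with everything in \eqref{eq:model} and may be treated as constants. Let $u=(b+2ir_0)/\sqrt c$, which has modulus one, and define $e_\pm$ and $\theta_\pm$ by
\begin{equation}\label{eq:etheta}
\begin{aligned}
e_+&=\sqrt{P_+}\,(\psi_0+uHs)+\sqrt{P_-}\,(u\psi_1-Hk),&\quad k&=\sqrt{P_+}\,\theta_++\sqrt{P_-}\,\theta_-,\\
e_-&=\sqrt{P_-}\,(\psi_0+\bar uHs)-\sqrt{P_+}\,(\bar u\psi_1-Hk),& s&=-u\sqrt{P_-}\,\theta_++\bar u\sqrt{P_+}\,\theta_- .
\end{aligned}
\end{equation}
This change of variables has a bounded inverse, because $\bar uP_++uP_-=2b(\Gamma-2ir_0p)/\sqrt c$ does not vanish. The formal reflection $b\to-b$ at fixed $r_0$ preserves \eqref{eq:model}. It sends $u\to-\bar u$ and $H\to-H$, and it exchanges the two signs in $P_\pm$, $e_\pm$ and $\theta_\pm$.

\begin{lemma}\label{lem:dec}
The system \eqref{eq:model} is equivalent to
\begin{align}
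e_+'&=\Big(\frac{P_+'}{2P_+}-\frac{P_-'}{P_-}+\frac i\zeta-\frac{bp\omega}{P}\Big)e_+-\frac{u}{\sqrt P}\Big(\sqrt c\,(\sN+1)+\frac{b\omega}{\sqrt c}\Big)e_-,\label{eq:e}\\
\theta_+'&=-\Big(\frac{P_+'}{P_+}-\frac{P_-'}{2P_-}+\frac i\zeta-\frac{bp\omega}{P}\Big)\theta_++\frac{\bar u}{\sqrt P}\Big(\sqrt c\,\sN+\frac{b\omega}{\sqrt c}\Big)\theta_-+\cdots\label{eq:theta}
\end{align}
together with their images under $b\to-b$. The dots stand for a combination of $e_\pm$ whose coefficients are functions of $p$.
\end{lemma}

\begin{proof}
Differentiate $e_+$ using \eqref{eq:model} and compare with \eqref{eq:e}. The terms in $\sqrt P\,e_+'$ containing $\sN$ are
\[
\sqrt c\,\sN\big(\sqrt{P_+}(\psi_1-uHk)-\sqrt{P_-}(u\psi_0+Hs)\big)=-u\sqrt c\,\sN e_- .
\]
The terms containing $\omega$ agree because $P_++P_-=2\Gamma$, $P_+-P_-=2bp$ and $u-\bar u=4ir_0/\sqrt c$. The remaining coefficients of $\psi_0,\psi_1,k,s$ agree if and only if, respectively,
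\begin{gather}
-P_+'+\frac{2iP_++2br_0}{\zeta}=\sqrt c\,u,\qquad P_-'-\frac{2iP_--2br_0}{\zeta}=\sqrt c\,\bar u,\label{eq:id1}\\
\frac{U_-}{H}-2P_-'+P_-\Big(\frac{3i}{\zeta}-\frac{i}{\bar\zeta}\Big)=\sqrt c\,u,\qquad \frac{U_+}{H}+P_+'-P_+\Big(\frac{3i}{\zeta}+\frac{i}{\bar\zeta}\Big)=2\sqrt c\,\bar u .\nonumber
\end{gather}
All four follow on substituting $P_\pm=\zeta\bar\zeta\pm bp$.

Next, modulo $e_\pm$ we have
\[
\psi_0=H(\sqrt{P_-}\,\theta_+-\sqrt{P_+}\,\theta_-),\qquad \psi_1=H(u\sqrt{P_+}\,\theta_++\bar u\sqrt{P_-}\,\theta_-).
\]
Insert these expressions, \eqref{eq:theta} and its image into the equations for $k'$ and $s'$. In the coefficients of $\theta_+$ the terms containing $\sN$ and $\omega$ cancel, and what remains is the first and the second identity of \eqref{eq:id1} respectively. The coefficients of $\theta_-$ follow by $b\to-b$. Since the equations for $k'$ and $s'$ determine $\theta_\pm'$, this proves the lemma.
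\end{proof}

Now rescale by setting
\begin{equation}\label{eq:f}
f=(f_+,f_-)=P^{1/4}\zeta^{-1}(e_+,\,ue_-),\qquad \tilde f=P^{1/4}\zeta\,(-\bar u\theta_-,\,\theta_+).
\end{equation}
As $P_+'/P_+-P_-'/P_-=2b(a-p^2)/P$, the equations of Lemma \ref{lem:dec} become
\begin{equation}\label{eq:Dirac}
\sqrt c\,(\sN+1)f=\mathcal Df,\qquad -\sqrt c\,\sN\tilde f=\mathcal D\tilde f+\cdots,
\end{equation}
with the same operator in both,
\[
\mathcal D=\begin{pmatrix} b\omega/\sqrt c&\sqrt P\,\partial_p+W\\ -\sqrt P\,\partial_p+W&-b\omega/\sqrt c\end{pmatrix},\qquad W=\frac{b}{\sqrt P}\Big(\tfrac32(a-p^2)-p\omega\Big).
\]
This operator is formally symmetric for the measure $P^{-1/2}\td p\,\td\chi$.

We next transfer this structure to the exact equations \eqref{eq:NP}, in a form that is valid at the poles. With $w_0,w$ as in \eqref{eq:V}, let $Z=(\kappa,\sigma)$ and $E=(E_0,E_1)$, where
\begin{equation}
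E_0=\Psi_0+\mathcal X(\bar w\kappa+w_0\sigma),\qquad E_1=\Psi_1-\mathcal X(w_0\kappa+w\sigma),\qquad \mathcal X=\frac{2r_0}{\zeta(\Gamma-2ir_0p)} .
\end{equation}
These combinations are modelled on the integrability condition of the supergravity Killing spinor equation, compare \cite{Tod}. In the limit,
\begin{equation}\label{eq:eE}
e_+=\sqrt2\,\zeta^2(\sqrt{P_+}\,E_0+u\sqrt{P_-}\,E_1),\qquad e_-=\sqrt2\,\zeta^2(\sqrt{P_-}\,E_0-\bar u\sqrt{P_+}\,E_1).
\end{equation}
The bundles in which $Z$ and $E$ take values carry the smooth Hermitian metrics
\begin{equation}\label{eq:norms}
|Z|^2=w_0(|\kappa|^2+|\sigma|^2)+2\Re(w\bar\kappa\sigma),\qquad |E|^2=w_0(|E_0|^2+|E_1|^2)+2\Re(\bar w\bar E_0E_1).
\end{equation}
By \eqref{eq:etheta} and \eqref{eq:eE}, their limits are $|\theta_+|^2+|\theta_-|^2$ and $|e_+|^2+|e_-|^2$ multiplied by smooth positive functions on $S$. The area form of $S$ is $\td p\,\td\chi$. It follows that
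\begin{equation}\label{eq:L2}
\|(E,Z)\|^2=\int_S\big(|f|^2+|\tilde f|^2\big)P^{-1/2}\td p\,\td\chi
\end{equation}
is the $L^2$ norm of a smooth bundle metric on $S$. We identify the two bundles over $\{x\}\times S$ with those over $\{0\}\times S$ by a smooth family of isometries of \eqref{eq:norms}, and use the norm \eqref{eq:L2} for all $x$.

\begin{proposition}\label{prop:structure}
For small $|x|$ the section $\Xi=(E,Z)$ satisfies
\begin{equation}\label{eq:evol}
x\partial_x\Xi=\Big(\cS+\frac{2r_0}{c}\partial_\chi+\mathcal C+x(\cS_1+\mathcal K_1+\mathcal B_1)\Big)\Xi ,
\end{equation}
where the operators on the right act on $S$, have coefficients smooth in $(x,y)$, and have the following properties.
\begin{enumerate}
\item $\cS=\cS_E\oplus\cS_Z$ is independent of $x$, first order, elliptic and symmetric, and commutes with $\partial_\chi$. In the variables \eqref{eq:f}, $\cS_E=\mathcal D/\sqrt c-1$ and $\cS_Z=-\mathcal D/\sqrt c$.
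\item $\mathcal C$ is independent of $x$ and of order zero. Its only nonzero block maps $E$ to $Z$.
\item $\cS_1$ and $\mathcal K_1$ are block diagonal and first order. The operator $\cS_1$ is symmetric, $\mathcal K_1$ is antisymmetric with scalar principal symbol on each block, and $\mathcal B_1$ has order zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\simeq$ for equality modulo undifferentiated terms in $\Xi$. By \eqref{eq:NP} we have $D\sigma\simeq\delta\kappa$ and $\bar\delta\sigma\simeq\Delta\kappa$, and therefore
\[
DE_1-\bar\delta E_0\simeq-\mathcal Xx^{-1}V(\kappa)=0,\qquad \Delta E_0-\delta E_1\simeq\mathcal Xx^{-1}V(\sigma)=0 .
\]
So the principal part is block diagonal. At a covector $\vartheta$ with $\vartheta(V)=0$ its symbol on $Z$ is the Hermitian matrix
\[
\begin{pmatrix}\vartheta(n)&-\vartheta(\bar m)\\-\vartheta(m)&\vartheta(\ell)\end{pmatrix},
\]
with determinant $\frac12g(\vartheta,\vartheta)$, and its symbol on $E$ is the transpose. Multiply each by the inverse of the Gram matrix of \eqref{eq:norms}. The resulting endomorphism $\mathrm{cl}(\vartheta)$ is self-adjoint, and its trace is proportional to $\vartheta(V)=0$. Hence $\mathrm{cl}(\vartheta)^2$ is a positive multiple of $-g(\vartheta,\vartheta)$, which is positive definite as $V$ is timelike. In other words, each block is of Dirac type on the space of orbits of $V$.

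Solving for $x\partial_x\Xi$, the coefficient of $\partial_{y^A}$ is $-\mathrm{cl}(\td x/x)^{-1}\mathrm{cl}(\td y^A)$. By the Clifford relations this is a real scalar plus a skew-adjoint endomorphism, and the skew-adjoint parts form an elliptic symbol on $S$. Modulo terms of order zero, the scalar part defines an antisymmetric operator and the skew-adjoint part a symmetric one. This gives (3) and the ellipticity in (1).

At $x=0$ the operator is given by \eqref{eq:Dirac} away from the poles. Its triangular form and the symmetry of $\cS$ are pointwise identities between smooth coefficients, so they hold on all of $S$.
\end{proof}

\subsection{The axisymmetric spectrum}
For $0\le a<1$ and $y\in\mathbb R$ let
\begin{equation}\label{eq:Y}
Y_a(y)=\Big(\frac{1+\epsilon^2\sinh^2y}{2-\epsilon^2}\Big)^{1/2},\qquad \epsilon=\frac{1-a}{1+a}.
\end{equation}
Let $\mathfrak H$ be the Hilbert space of functions with $\int e^{3y}\cosh y\,(|\eta|^2+|\eta_y|^2)\,\td y<\infty$, in which $C_c^\infty(\mathbb R)$ is dense. On $\mathfrak H$ consider the Sturm-Liouville problem and Rayleigh quotient
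\begin{equation}\label{eq:SL}
-Y_ae^{-3y}\big(Y_ae^{3y}\eta_y\big)_y=N^2\eta,\qquad R_a[\eta]=\frac{\int e^{3y}Y_a|\eta_y|^2\,\td y}{\int e^{3y}Y_a^{-1}|\eta|^2\,\td y}.
\end{equation}
The function $Y_a$ is comparable to $\cosh y$, and $(e^{3y}\cosh y)_y\geq 2e^{3y}\cosh y$. So by Hardy's inequality the numerator of $R_a$ defines an equivalent norm on $\mathfrak H$. The weight in the denominator is smaller by a factor $\cosh^{-2}y$, so the corresponding embedding is compact. The spectrum is therefore discrete and positive, and we label it as
\[
0<N_2(a)\le N_3(a)\le\cdots\to\infty .
\]

\begin{lemma}\label{lem:SL}
Suppose that $d\geq1$ is an eigenvalue of $\cS_E$ (respectively $\cS_Z$) with a smooth axisymmetric eigensection. Then $d+1$ (respectively $d$) equals $N_j(a)$ for some $j$.
\end{lemma}

\begin{proof}
Denote the eigensection in the variables \eqref{eq:f} by $(f_+,f_-)$ in both cases. It solves $\mathcal Df=\sqrt c\,Nf$ with $\omega=0$, where $N=d+1$ or $N=-d$. A smooth axisymmetric section of nonzero spin weight vanishes at the poles. Thus $e_\pm$ and $\theta_\pm$ are $O(P^{1/2})$, and $f_\pm=O(P^{3/4})$.

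Let $y=\frac12\log(P_+/P_-)$, so that $\cosh y=\Gamma/\sqrt P$ and $\sinh y=bp/\sqrt P$. Then
\[
\sqrt P\,y'=\frac{b(a-p^2)}{\sqrt P}=\big(b^2\cosh^2y-4a\sinh^2y\big)^{1/2}=\sqrt c\,Y_a,\qquad W=\tfrac32\sqrt c\,Y_a .
\]
With $\eta=e^{-3y/2}f_+$, the two components of the eigenvalue equation read
\[
Nf_-=-Y_ae^{3y/2}\eta_y,\qquad N\eta=Y_ae^{-3y}(e^{3y/2}f_-)_y .
\]
Hence $\eta\neq0$ solves \eqref{eq:SL}. It lies in $\mathfrak H$ since $|f_\pm|^2=O(\cosh^{-3}y)$.
\end{proof}

\begin{proposition}\label{prop:mono}
Each $N_j$ is continuous and strictly decreasing on $[0,1)$, with $N_j(0)=j$ and $N_j(a)\to3/\sqrt8$ as $a\to1$.
\end{proposition}

\begin{proof}
We use the min-max principle, noting that $\mathfrak H$ does not depend on $a$. If $a<a'$, then \eqref{eq:Y} gives $Y_a\geq CY_{a'}$ for a constant $C>1$, and so
\begin{equation}\label{eq:ratio}
N_j(a)\geq CN_j(a')\qquad\text{for all } j.
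\end{equation}
Continuity follows because $Y_{a'}/Y_a\to1$ uniformly as $a'\to a$.

At $a=0$ we have $Y_0=\cosh y$, and with $z=\tanh y$ equation \eqref{eq:SL} is
\[
(1-z^2)\eta_{zz}+(3-z)\eta_z+N^2\eta=0 .
\]
For $N=j\geq 2$ it is solved by $\eta=(1-z)^2P^{(2,1)}_{j-2}(z)\in\mathfrak H$, where $P^{(2,1)}_{j-2}$ is a Jacobi polynomial. These solutions are complete, so $N_j(0)=j$.

Finally, $Y_a^2\geq\frac12$ and $\int e^{3y}|\eta_y|^2\geq\frac94\int e^{3y}|\eta|^2$, so $N_j^2\geq\frac98$. The constant $\frac94$ is approached on subspaces of $C^\infty_c(\mathbb R)$ of any dimension, spanned by $e^{-3y/2}$ times long cut-off functions with disjoint supports. As $Y_a^2\to\frac12$ locally uniformly when $a\to1$, the limit follows.
\end{proof}

Since $1<3/\sqrt8<2$, the equation $N_j(a)=N$ with $N\in\mathbb Z$ has exactly one solution $a_{j,N}\in(0,1)$ if $2\le N<j$, and none otherwise.

\begin{definition}\label{def:E}
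The set of \emph{exceptional areas} is
\[
\mathcal E=\Big\{\frac{4\pi a_{j,N}}{1-a_{j,N}}\ :\ j,N\in\mathbb Z,\ 2\le N<j\Big\}.
\]
\end{definition}

\begin{remark}
By \eqref{eq:ratio}, $N_j(a)-N_j(a')\to\infty$ as $j\to\infty$ whenever $a<a'$. Hence $\mathcal E$ is dense in $(0,\infty)$.
\end{remark}

\section{Uniqueness of supersymmetric black holes}\label{sec:global}

From now on we assume that the area of $\cH$ is not in $\mathcal E$. Supersymmetry enters only through Proposition \ref{prop:NH}. Thus what follows applies to any Einstein-Maxwell solution, invariant under $V$, with this near-horizon geometry.

\subsection{Unique continuation from the horizon}

\begin{proposition}\label{prop:vanish}
On a neighbourhood of $\cH$ we have $\kappa=\sigma=\nu=\lambda=0$ and $\Psi_j=0$ for $j\neq2$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:prime} it suffices to show that $\Xi=0$. We first show that $\Xi$ vanishes to infinite order at $x=0$. Otherwise $\Xi=x^d\Xi_d+O(x^{d+1})$ with $d\geq1$ and $\Xi_d\neq0$ smooth. Let $(E_d,Z_d)$ be a nonzero Fourier component of $\Xi_d$, on which $\omega$ acts as a real number $\omega_0$. Then \eqref{eq:evol} gives
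\[
\cS_EE_d=(d-2ir_0\omega_0/c)E_d,\qquad \cS_ZZ_d+\mathcal CE_d=(d-2ir_0\omega_0/c)Z_d .
\]
Hence $d-2ir_0\omega_0/c$ is an eigenvalue of $\cS_E$ or, if $E_d=0$, of $\cS_Z$. These operators are symmetric, so $\omega_0=0$. By Lemma \ref{lem:SL} some $N_j(a)$ is an integer, contrary to our assumption.

We now use logarithmic convexity, following Agmon and Nirenberg \cite{AN}. Work on one side of $\cH$, let a dot denote the derivative with respect to $t=\log|x|$, and set $\hat\Xi=(|x|^{-1/2}E,Z)$. The point of the weight is that it makes $\mathcal C$ small. Indeed, \eqref{eq:evol} becomes
\[
\partial_t\hat\Xi=(\mathsf S+\mathsf K+\mathsf B)\hat\Xi,\qquad \mathsf S=\big((\cS_E-\tfrac12)\oplus\cS_Z\big)+x\cS_1,\qquad \mathsf K=\frac{2r_0}{c}\partial_\chi+x\mathcal K_1,
\]
with $\|\mathsf B\|\le Ce^{t/2}$. As $\cS$ commutes with $\partial_\chi$ and $\mathsf K$ has scalar principal symbol on each block, the operator $\mathsf T=\dot{\mathsf S}+[\mathsf S,\mathsf K]$ is of first order with coefficients $O(e^t)$. For small $|x|$ the operator $\mathsf S$ is uniformly elliptic, so
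\[
\|\mathsf T\hat\Xi\|\le Ce^t\big(\|\mathsf S\hat\Xi\|+\|\hat\Xi\|\big).
\]

Suppose that $\hat\Xi(t_0)\neq0$. On the largest interval $(t_1,t_0]$ on which $\hat\Xi\neq0$, define $\Lambda=\langle\mathsf S\hat\Xi,\hat\Xi\rangle/\|\hat\Xi\|^2$. Then
\begin{align*}
\|\hat\Xi\|^2\dot\Lambda&=2\|(\mathsf S-\Lambda)\hat\Xi\|^2+2\Re\langle(\mathsf S-\Lambda)\hat\Xi,\mathsf B\hat\Xi\rangle+\langle\mathsf T\hat\Xi,\hat\Xi\rangle\\
&\geq-Ce^t(1+|\Lambda|)\|\hat\Xi\|^2 ,
\end{align*}
where we used $\|\mathsf S\hat\Xi\|\le\|(\mathsf S-\Lambda)\hat\Xi\|+|\Lambda|\,\|\hat\Xi\|$ and the Cauchy-Schwarz inequality. Since $e^t$ is integrable at $-\infty$, the function $\Lambda$ is bounded above on $(t_1,t_0]$. Therefore $\partial_t\log\|\hat\Xi\|\le\Lambda+\|\mathsf B\|\le C'$, which gives
\[
\|\hat\Xi(t)\|\geq e^{C'(t-t_0)}\|\hat\Xi(t_0)\| .
\]
It follows that $t_1=-\infty$ and that $\Xi$ vanishes to finite order, a contradiction.
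\end{proof}

\subsection{Local classification}
After a constant duality rotation, we may define a smooth function $\zeta$ near $\cH$ by $\phi_1=q/(2\zeta^2)$, with $\zeta=r_0+ip$ on $\cH$. From now on $r$ and $p$ denote its real and imaginary parts. The Maxwell equations \eqref{eq:Maxwell} read
\begin{equation}\label{eq:rho}
\rho=-D\zeta/\zeta,\qquad\tau=-\delta\zeta/\zeta,\qquad\mu=\Delta\zeta/\zeta,\qquad\pi=\bar\delta\zeta/\zeta .
\end{equation}
We recall some standard facts \cite{HS,PR}. Together with $\kappa=\sigma=\nu=\lambda=0$, equations \eqref{eq:rho} say that $K_{AB}=\zeta o_{(A}\iota_{B)}$ satisfies $\nabla_{A'(A}K_{BC)}=0$. Thus $\nabla_{AA'}K_{BC}$ is a constant multiple of $\epsilon_{A(B}\xi_{C)A'}$, where
\begin{equation}\label{eq:xi}
\xi=(\Delta\zeta)\,\ell-(D\zeta)\,n-(\bar\delta\zeta)\,m+(\delta\zeta)\,\bar m .
\end{equation}
Commuting derivatives shows that $\nabla_{A'(A}\xi_{B)}{}^{A'}$ is a fixed linear combination of $\Psi_{ABCD}K^{CD}$ and $K_{AB}$. It also shows that $\xi$ is a complex Killing field, because the trace-free Ricci spinor is proportional to $K_{AB}\bar K_{A'B'}$. We regard $K$ as a complex 2-form.

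\begin{lemma}\label{lem:real}
The Killing field $\xi$ is real. In a principal tetrad that is smooth across $\cH$, the function $\Delta\zeta$ vanishes either everywhere or nowhere on $\cH$.
\end{lemma}

\begin{proof}
In the regular tetrad of Section \ref{sec:tetrad} write $\Delta\zeta=-\Omega\sqrt c\,x\zeta_1+O(x^2)$, where $\zeta_1$ is a smooth function on $S$. By Proposition \ref{prop:vanish}, one of the Ricci identities is $\bar\delta\mu=-(\mu-\bar\mu)\pi-(\alpha+\bar\beta)\mu$. At order $x$ it gives
\begin{equation}\label{eq:zeta1}
\Big(\partial_p-\frac{i\Gamma}{P}\partial_\chi\Big)\zeta_1=\frac{2\Im\zeta_1}{r_0-ip}.
\end{equation}
Hence the average of $\zeta_1$ over $\chi$ is $C_0+C_1(2r_0p+i\Gamma)$ for real constants $C_0,C_1$. At the poles this average is the value of $\zeta_1$.

The field $\xi$ commutes with $V$. By \eqref{eq:tetrad} and \eqref{eq:xi}, it is tangent to $\cH$, it projects to $\partial_\chi$ on $S$, and it equals $-\zeta_1V/(ab)$ on the generators over the two poles. Now, a real Killing field preserves the Ricci tensor and hence the principal null directions. If it commutes with $V$ and has a zero on $\cH$, its derivative there is therefore a rotation of $m$, which can be read off from its projection to $S$.

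Apply this to $\Re\xi+\Re\zeta_1|_{p=a}\,V/(ab)$, which vanishes over the pole $p=a$. Its flow at time $2\pi/(1-a)$ is an isometry that fixes a point with trivial differential, and so it is the identity. Over the other pole this Killing field equals $4r_0C_1V/b$. The orbits of $V$ are not closed, so $C_1=0$. Then $\Im\xi$ vanishes at a point together with its derivative, so $\Im\xi=0$. In particular $\zeta_1$ is real, and by \eqref{eq:zeta1} it equals the constant $C_0$. Since $n/x$ extends smoothly across $\cH$ without zeros, the last claim follows.
\end{proof}

The reality of $\xi$ means that $Dp=\Delta p=\delta r=0$. The remaining Bianchi identities are
\[
D\Psi_2=\rho(3\Psi_2+2\Phi_{11}),\qquad\delta\Psi_2=\tau(3\Psi_2-2\Phi_{11}),
\]
and their counterparts for $\Delta$ and $\bar\delta$. With \eqref{eq:rho} they say that $\zeta^3\Psi_2-q^2/\bar\zeta$ is constant. Its value on $\cH$ is $-M$, so \eqref{eq:KNcurv} holds.

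\begin{definition}
A solution, together with a choice of $\zeta$, is \emph{of Carter type} if $\kappa=\sigma=\nu=\lambda=0$, the field $\xi$ is real, and \eqref{eq:KNcurv} holds with our values of $q$ and $M$.
\end{definition}

Examples \ref{ex:KN} and \ref{ex:NH} are of Carter type, and so is our solution near $\cH$.

\begin{lemma}\label{lem:Cartan}
A solution of Carter type is real analytic. Suppose that two such solutions have the same value of $\zeta$ at two given points, and the same components of $\xi$ in some principal tetrads there. Then there is a local isometry that matches the points and tetrads and preserves $\zeta,K,\xi$ and $F$.
\end{lemma}

\begin{proof}
The curvature and $F$ are fixed analytic functions of $(\zeta,K)$. So is $\nabla\xi$, because $\xi$ is a real Killing field and its derivative is determined by $\nabla_{A'(A}\xi_{B)}{}^{A'}$. Also, $\nabla\zeta$ and $\nabla K$ are fixed analytic functions of $(\zeta,K,\xi)$. So along a geodesic the components of $(\zeta,K,\xi)$ in a parallel frame solve a fixed analytic ordinary differential equation. The curvature in such a frame determines the metric in normal coordinates through the Jacobi equation. Hence, in normal coordinates, $(g,\zeta,K,\xi,F)$ are analytic and are determined by the data at the origin.
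\end{proof}

At a point of $\cH$ we have $\zeta=r_0+ip$, $D\zeta=0$, $\delta\zeta=i\delta p$ and $|\delta p|^2=P/(2\Gamma)$, while $\Delta\zeta$ is real. We are free to rotate $m$ and to rescale $(\ell,n)\to(C\ell,C^{-1}n)$ with $C\neq0$ of either sign. Therefore these data agree with those at a horizon point of Example \ref{ex:KN} if $C_0\neq0$, and of Example \ref{ex:NH} if $C_0=0$. By Lemma \ref{lem:Cartan}, this proves part (1) of Theorem \ref{thm:main}.

We also need to identify $V$. By \eqref{eq:GNC} we have $\td V^\flat=\td x\wedge(\td\Gamma+\mathsf h)$ on $\cH$, and this vanishes at the poles. So at a point over a pole, $V$ is proportional to $\ell$ and $\nabla V=0$, and the same is true in the examples. A Killing field is determined by its value and derivative at a point. Hence the local isometry near such a point maps $V$ to a constant multiple of the corresponding Killing field of the example. We rescale $V$ so that the two agree.

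\subsection{Global analysis}
The quantity $|\phi_1|^4$ is a constant multiple of $(F_{ab}F^{ab})^2+(F_{ab}\star F^{ab})^2$, and we use this to define $|\phi_1|$ everywhere.

\begin{definition}\label{def:ext}
A \emph{black hole exterior} is the interior of a region $\mathbb R\times\cO\subset\mathcal M$, where $\cO$ is a connected 3-manifold with boundary and $V$ generates the translations of $\mathbb R$, such that:
\begin{enumerate}
\item $\mathbb R\times\partial\cO$ is a union of Killing horizons of $V$;
\item the set $\{|\phi_1|\geq C\}\subset\cO$ is compact for every $C>0$.
\end{enumerate}
\end{definition}

Condition (2) holds whenever $\cO$ is compactified by a conformal boundary to which $F$ extends. We do not assume that $V$ is timelike throughout the exterior.

Let $S$ be a component of $\partial\cO$. Consider the open subset of $\cO$ on which $V$ is timelike and $F$ is non-null, and let $\cU$ be its component that contains a punctured collar of $S$. As in the proof of Proposition \ref{prop:structure}, the system \eqref{eq:NP} is of Dirac type on $\cU$. A solution of such a system that vanishes on an open set vanishes on the whole connected domain \cite{Ar}. Hence $\kappa=\sigma=\nu=\lambda=0$ on $\mathbb R\times\cU$.

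The function $\zeta$ continues to the universal cover. There $\Im\xi$ is a Killing field that vanishes on an open set, so the solution is of Carter type. By analyticity, any identity between $\zeta$, $V$ and their derivatives that holds in the relevant example holds on this cover. In particular $g(\nabla p,\nabla p)=-P/|\zeta|^2$, so $P\geq0$, and $|p|\le a$ by connectedness.

\begin{lemma}
For a black hole exterior, $C_0\neq0$.
\end{lemma}

\begin{proof}
Otherwise $r=r_0$ and $|\phi_1|$ is bounded below on $\cU$. Then the closure of $\cU$ is compact and $g(V,V)=0$ on its frontier. The function $\Gamma=|\zeta|^2$ is well defined on $\cU$, and hence so is $X=g(V,V)\Gamma/(\Gamma^2+4ap^2)$. It is positive and tends to zero at the frontier, so it has a maximum in $\cU$. But $X=b^2x^2$ in Example \ref{ex:NH} by \eqref{eq:VNH}, so $g(\nabla X,\nabla X)=-4cX^2/\Gamma\neq0$.
\end{proof}

Thus the identities \eqref{eq:KNid} hold. A deck transformation multiplies $\zeta$ by a fourth root of unity and preserves $\Psi_2$. Since $\zeta$ takes an open set of values, \eqref{eq:KNcurv} forces this root to be $1$. So $r$ and $p$ are functions on $\cU$. As $V$ is timelike, $r$ takes values in one of the intervals $I=(r_0,\infty)$ or $I=(-\infty,r_0)$.

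\begin{proposition}
We have $I=(r_0,\infty)$ and $\cO=\cU\cup S\cong[r_0,\infty)\times S^2$.
\end{proposition}

\begin{proof}
Suppose $r$ is confined to a compact subinterval of $I$. Then $|\phi_1|$ and $g(V,V)$ are bounded below by positive constants, so by Definition \ref{def:ext} the corresponding subset of $\cU$ is compact. Thus $r:\cU\to I$ is proper. It is a submersion because $Q>0$, and so it is a trivial fibration. The fibres are connected since $\cU$ is. By Lemma \ref{lem:real} we have $\td r\neq0$ on $S$, so the fibres with $r$ close to $r_0$ are spheres that foliate a collar of $S$.

Since $\nabla p\perp\nabla r$, the restriction of $p$ to a fibre can be critical only where $p=\pm a$. By \eqref{eq:KNid} and Lemma \ref{lem:Cartan}, every point of $\mathbb R\times\cU$ has a neighbourhood that is isometric to part of Example \ref{ex:KN} by a map preserving $\zeta$. So $p$ is not constant on any fibre, and it therefore takes every value in $[-a,a]$. If $0\in I$, this would give a point with $\zeta=0$, which is impossible. Hence $I=(r_0,\infty)$.

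The set $\cU\cup S$ is open in $\cO$, and it remains to show that it is closed. Let a sequence in $\cU$ converge to $o\in\cO$. If $r$ is bounded along a subsequence then $o\in\cU\cup S$. If $r\to\infty$, then $g(V,V)$ is bounded below by \eqref{eq:KNid}, so $V$ is timelike near $o$. Join a point of the sequence to $o$ by a path of finite length for the Riemannian metric on the space of orbits. In this metric,
\[
|\nabla\log(r-r_0)|^2=\frac{(r+r_0)^2+b^2}{r^2+p^2}
\]
is bounded on $\cU$. By properness the path never leaves $\cU$, so again $o\in\cU$.
\end{proof}

In particular, $\cH$ is the only horizon and the exterior is simply connected. Finally, consider the germs of isometries from $\mathbb R\times\cU$ to the region $r>r_0$ of Example \ref{ex:KN} that preserve $\zeta$, $K$ and $\xi$. They exist at every point. Any two at the same point differ by an element of the group $\mathbb R\times U(1)$ generated by $\partial_t$ and $\partial_\psi$. Indeed, this group is transitive on the level sets of $\zeta$, and $K$ and $\xi$ fix the tetrad except for rotations of $m$ on the axis, which belong to the group.

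The germs therefore form a covering space of the exterior, and a section of it is a local isometry defined on all of $\mathbb R\times\cU$. This map sends $V$ to $\partial_t$, because it does so on an open set. It preserves $r$, so it induces a covering $S^2\to S^2$ on each level set of $r$ in the space of orbits. Hence it is a diffeomorphism. This proves part (2) and completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{99}
\bibitem{AN} S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967) 207.
\bibitem{Ar} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957) 235.
\bibitem{CK1} M.~M.~Caldarelli and D.~Klemm, \emph{Supersymmetry of anti-de Sitter black holes}, arXiv:hep-th/9808097.
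\bibitem{CK2} M.~M.~Caldarelli and D.~Klemm, \emph{All supersymmetric solutions of $N=2$, $D=4$ gauged supergravity}, JHEP \textbf{09} (2003) 019.
\bibitem{Ch} S.~Chandrasekhar, \emph{The Mathematical Theory of Black Holes}, Oxford University Press, 1983.
\bibitem{CRT} P.~T.~Chru\'sciel, H.~S.~Reall and P.~Tod, \emph{On Israel-Wilson-Perj\'es black holes}, Class. Quant. Grav. \textbf{23} (2006) 2519.
\bibitem{CKL} A.~Colling, D.~Katona and J.~Lucietti, \emph{Rigidity of the extremal Kerr-Newman horizon}, arXiv:2406.07128.
\bibitem{HKWX} Q.~Han, M.~Khuri, G.~Weinstein and J.~Xiong, \emph{Kerr black hole uniqueness}, arXiv:2608.23325.
\bibitem{Hintz} P.~Hintz, \emph{Perturbations of Kerr-Newman black holes: separation and mode stability}, arXiv:2609.33661.
\bibitem{HKS} G.~T.~Horowitz, M.~Kolanowski and J.~E.~Santos, \emph{Almost all extremal black holes in AdS are singular}, arXiv:2210.02473.
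\bibitem{HLLZ} Y.~Huang, J.~Li, J.~Li and X.-P.~Zhu, \emph{The uniqueness of smooth stationary black holes}, arXiv:2611.16853.
\bibitem{HS} L.~P.~Hughston and P.~Sommers, \emph{The symmetries of Kerr black holes}, Commun. Math. Phys. \textbf{33} (1973) 129.
\bibitem{IK} A.~D.~Ionescu and S.~Klainerman, \emph{On the uniqueness of smooth, stationary black holes in vacuum}, Invent. Math. \textbf{175} (2009) 35.
\bibitem{Ka} D.~Katona, \emph{Uniqueness of extremal charged black holes in de Sitter}, arXiv:2403.08467.
\bibitem{KaL} D.~Katona and J.~Lucietti, \emph{Uniqueness of the extremal Schwarzschild de Sitter spacetime}, arXiv:2309.04238.
\bibitem{KP} V.~A.~Kosteleck\'y and M.~J.~Perry, \emph{Solitonic black holes in gauged $N=2$ supergravity}, Phys. Lett. B \textbf{371} (1996) 191.
\bibitem{KuL} H.~K.~Kunduri and J.~Lucietti, \emph{Uniqueness of near-horizon geometries of rotating extremal AdS$_4$ black holes}, arXiv:0812.1576.
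\bibitem{LL} C.~Li and J.~Lucietti, \emph{Electrovacuum spacetime near an extreme horizon}, arXiv:1809.08164.
\bibitem{LO} J.~Lucietti and S.~G.~Ovchinnikov, \emph{Uniqueness of supersymmetric AdS$_5$ black holes with $SU(2)$ symmetry}, arXiv:2105.08542.
\bibitem{NP} E.~Newman and R.~Penrose, \emph{An approach to gravitational radiation by a method of spin coefficients}, J. Math. Phys. \textbf{3} (1962) 566.
\bibitem{Ov} S.~G.~Ovchinnikov, \emph{Uniqueness of toric supersymmetric AdS$_5$ black holes with hidden symmetry}, arXiv:2612.21238.
\bibitem{PR} R.~Penrose and W.~Rindler, \emph{Spinors and Space-Time}, Vols.~1 and 2, Cambridge University Press, 1984 and 1986.
\bibitem{Tod} K.~P.~Tod, \emph{All metrics admitting super-covariantly constant spinors}, Phys. Lett. B \textbf{121} (1983) 241.
\bibitem{Wong} W.~W.~Wong, \emph{A space-time characterization of the Kerr-Newman metric}, arXiv:0807.1904.
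\bibitem{Zhao} J.-K.~Zhao, \emph{Exact algebraic separation of the gravitoelectromagnetic perturbations of Kerr-Newman-(anti-)de Sitter black holes}, arXiv:2610.22274.
\bibitem{Zhou} Y.~Zhou, \emph{Finite determination of Einstein metrics near degenerate Killing horizons}, arXiv:2611.11495.
\end{thebibliography}

\end{document}
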